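# A short proof of the classification of representation-finite gendo-symmetric biserial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Marczinzik classified the representation-finite gendo-symmetric biserial algebras. They are the endomorphism algebras of $B\oplus M$, where $B$ is a Brauer tree algebra and $M$ is a sum of pairwise stably orthogonal hook modules. We give a short proof. Necessity follows from a lifting argument that works over every self-injective algebra and needs neither quivers nor finite representation type. Sufficiency follows from one exact sequence.

## 1. The theorem

Algebras are finite dimensional over an algebraically closed field $K$. Modules are finite dimensional right modules, and $D=\operatorname{Hom}_K(-,K)$. The zero module counts as uniserial.

An algebra is *biserial* if the radical of each indecomposable projective left or right module is a sum of two uniserial submodules whose intersection is simple or zero. It is *QF-2* if its indecomposable projective modules have simple socles. It is *gendo-symmetric* [FK] if it is isomorphic to the endomorphism algebra of a generator over a symmetric algebra.

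A *hook* over a Brauer tree algebra is an indecomposable module on the boundary of the stable Auslander–Reiten quiver. Indecomposable modules are *pairwise stably orthogonal* if every map between two non-isomorphic ones factors through a projective module.

The *special gendo-Brauer tree algebras* $\Gamma_T^W$ of [CM] are obtained by attaching leaves to a Brauer tree $T$ and factoring out the socles of the new projective modules. We recall the definition in Section 3.

**Theorem** (Chan–Marczinzik [CM, Theorem A and Theorem 3.9]). *For a connected non-semisimple algebra $A$, the following are equivalent.*

1. *$A$ is Morita equivalent to some $\Gamma_T^W$ with $W$ special.*
2. *$A$ is representation-finite, gendo-symmetric, biserial and QF-2.*
3. *$A$ is representation-finite, gendo-symmetric and biserial.*
4. *$A$ is Morita equivalent to $\operatorname{End}_B(B\oplus M)$, where $B$ is a Brauer tree algebra and $M$ is a possibly zero direct sum of pairwise stably orthogonal hooks.*

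*In particular, such an algebra is the endomorphism algebra of a generator over a Brauer tree algebra.*

### Previous work

The symmetric case $M=0$ is classical [GR, SW]. Generators over self-injective Nakayama algebras whose endomorphism algebras are again Nakayama were described by Yamagata [Y]. Aihara, Chan and Honma [ACH] later determined when $\operatorname{End}_B(B\oplus M)$ is representation-finite, for $B$ symmetric and $M$ indecomposable, using the derived equivalence classification.

The only proof of the Theorem that I know is the original one (I refer to the arXiv version of [CM]). It has four parts.

- It passes to a special biserial presentation of $A$ by [SW], and uses that special biseriality is inherited by idempotent truncations.
- It excludes non-hooks $N$, and pairs $N,\Omega N$, by a case analysis of the quivers of $\operatorname{End}_B(B\oplus N)$ and $\operatorname{End}_B(B\oplus N\oplus\Omega N)$.
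- It identifies $\operatorname{End}_B(B\oplus M)$ with $\Gamma_T^W$ by computing all Hom spaces and irreducible maps between the summands, checking relations, and comparing Cartan matrices.
- It uses hammocks to translate the resulting condition into stable orthogonality.

### What is new

Proposition 1 replaces the first two parts. It derives the shape of the summands of $M$, and their stable orthogonality, directly from the definition of a biserial algebra. It applies to every self-injective algebra, of any representation type, and appears to be new in this generality. Lemma 2 replaces the third part by an injective copresentation. What remains of the fourth part is the vanishing of one product of paths. We never compute the quiver, relations or Cartan matrix of an endomorphism algebra.

Like [CM], we take the classical theory of Brauer tree algebras as known. The facts used are stated in Section 3, and they concern Brauer tree algebras only. No result of [CM] is used.

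## 2. Biserial endomorphism algebras

Let $B$ be a basic self-injective algebra and $M$ a $B$-module. Put
$$X=B\oplus M,\qquad A=\operatorname{End}_B(X),\qquad F=\operatorname{Hom}_B(X,-).$$
The functor $F$ is left exact and restricts to an equivalence from $\operatorname{add}X$ to the projective $A$-modules [ARS, II.2]. For indecomposable $Y\in\operatorname{add}X$, the radical of $FY$ consists of the maps $X\to Y$ that are not split epimorphisms.

Let $e\in A$ be the projection onto $B$. Then $eAe=B$, and $(FY)e=Y$ naturally for every $B$-module $Y$. The operation $U\mapsto Ue$ on submodules of $FY$ preserves sums and intersections. It has three further properties.

**(a)** If $U\neq0$, then $Ue\ne0$. Indeed, a non-zero map $X\to Y$ has non-zero composite with some map $B\to X$.

**(b)** If $U$ is uniserial, or simple, then so is $Ue$. Indeed, each submodule $L$ of $Ue$ is recovered from the submodule $LA$ of $U$ as $L=(LA)e$.

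**(c)** For indecomposable $Y\in\operatorname{add}X$, the module $(\operatorname{rad}FY)e$ equals $\operatorname{rad}Y$ if $Y$ is projective, and equals $Y$ otherwise. This follows from the description of $\operatorname{rad}FY$ above.

The setting is left–right symmetric, since $DX$ is a generator over $B^{\mathrm{op}}$ with endomorphism algebra $A^{\mathrm{op}}$.

**Proposition 1.** *Suppose that $A$ is biserial. Then $B$ is biserial. Moreover, each indecomposable non-projective summand $N$ of $X$ has an embedding $f\colon N\to P$ into an indecomposable projective module such that:*

*(i) $FN$ and $N$ are uniserial;*

*(ii) $\operatorname{rad}P=f(N)+L$, where $L$ is uniserial and $f(N)\cap L$ is simple or zero;*

*(iii) every non-isomorphism from $N$ to an indecomposable summand of $X$ factors through $f$.*

*Proof.* The algebra $B$ is biserial by (b), (c) and left–right symmetry.

(i) Write $\operatorname{rad}FN=U+V$ with $U,V$ uniserial and $U$ at least as long as $V$. By (c), $U\neq0$.

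Since $N$ embeds in a projective module, there is a map $FN\to FP$, with $P$ indecomposable projective, that is non-zero on $\operatorname{soc}U$. This map is not surjective, because $N\not\cong P$. So its image lies in
$$\operatorname{rad}FP=R+R',$$
where $R,R'$ are uniserial and $R\cap R'$ is simple or zero. As $FN$ is projective, the map lifts to $R\oplus R'$. One component of the lift, say $\varphi\colon FN\to R$, is non-zero on $\operatorname{soc}U$, and hence injective on $U$.

Now $\varphi(U)$ is at least as long as $\varphi(V)$, and $R$ is uniserial. Hence $\varphi(V)\subseteq\varphi(U)$. Also $\ker\varphi\subseteq\operatorname{rad}FN$, since $\varphi\neq0$. Therefore
$$\operatorname{rad}FN=U\oplus\ker\varphi .$$
By (c) this gives $N=Ue\oplus(\ker\varphi)e$. Since $N$ is indecomposable, (a) forces $\ker\varphi=0$. Thus $FN$ is uniserial, and so is $N$ by (b). As a map into $FP$, we have $\varphi=Ff$ for a monomorphism $f\colon N\to P$.

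(ii) We claim that $\operatorname{im}\varphi=R$. Otherwise, let $R_1$ be the submodule of $R$ whose radical is $\operatorname{im}\varphi$. By left exactness, the simple top $R_1/\operatorname{im}\varphi$ embeds in $F(\operatorname{coker}f)$. By (a), it is not annihilated by $e$. So the projective cover of $R_1$ has the form $FQ$, with $Q$ an indecomposable projective $B$-module.

Lifting $\varphi$ to this cover factors $f$ as
$$N\xrightarrow{\ g\ }Q\xrightarrow{\ h\ }P .$$
The map $h$ is not an isomorphism, because $R_1\subseteq\operatorname{rad}FP$. Since $Q$ is injective and $P$ is indecomposable, $\ker h\ne0$. So both $\ker h$ and $g(N)$ contain the simple socle of $Q$. This contradicts the injectivity of $f$, and proves the claim.

By (b) and (c), statement (ii) now holds with $L=R'e$.

(iii) Regard $f$ as an element of $A$, so that $R=fA$. We first show that $f\notin\operatorname{rad}^2A$. Otherwise
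$$R\subseteq\operatorname{rad}^2FP\subseteq\operatorname{rad}R+R'.$$
The modular law then gives $R=\operatorname{rad}R+(R\cap R')$, so $R=R\cap R'$ has length at most one. This is impossible, because $R\cong FN$ has non-zero radical.

By (i) applied to $DX$, the left $A$-module $\operatorname{Hom}_B(N,X)$ is uniserial. The element $f$ lies in its radical but not in the square of its radical. Hence $f$ generates its radical, which proves (iii). ∎

## 3. Brauer tree algebras

A *Brauer tree* $T$ is a finite tree with at least one edge, together with a cyclic order on the edges at each vertex $v$ and multiplicities $m_v\geq1$, at most one of which exceeds $1$.

The vertices of the associated quiver are the edges of $T$. For each vertex $v$ of $T$ and each edge $x$ at $v$, there is an arrow from $x$ to its successor around $v$. We call $v$ the *colour* of this arrow. Thus two arrows, of different colours, start at each $x$. Paths are composed from left to right.

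For an arrow $\alpha$ of colour $v$, let $c_\alpha$ be the path that starts with $\alpha$ and runs $m_v$ times around $v$. The algebra $\Lambda_T$ is the path algebra modulo the relations

- $\alpha\beta=0$ whenever $\alpha$ and $\beta$ have different colours;
- $c_\alpha=c_\beta$ whenever $\alpha$ and $\beta$ have the same source.

A *Brauer tree algebra* is an algebra Morita equivalent to some $\Lambda_T$. For $B=\Lambda_T$, put $P_x=e_xB$ and $H_\alpha=\alpha B$. We use the following classical facts [GR, Gr, SW]; see also the survey [S].

**(B1)** The Brauer tree algebras are exactly the connected non-semisimple representation-finite symmetric biserial algebras.

**(B2)** Let $\alpha,\beta$ be the arrows starting at $x$. The initial subpaths of $c_\alpha$ and $c_\beta$ form a basis of $P_x$, with $e_x$ and $c_\alpha=c_\beta$ each counted once. In particular, $H_\alpha$ and $H_\beta$ are uniserial, with sum $\operatorname{rad}P_x$ and intersection $\operatorname{soc}P_x=Kc_\alpha$.

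**(B3)** The hooks are, up to isomorphism, the modules $H_\alpha$. (The usual justification is recalled in Section 5.)

We record two consequences of (B2). First,
$$H_\alpha/\operatorname{soc}P_x\ \text{ and }\ H_\beta/\operatorname{soc}P_x\ \text{ have no common composition factor.}\tag{3.1}$$
Indeed, let $u,v$ be the ends of $x$. The only edge at both $u$ and $v$ is $x$. Its simple module occurs $m_u-1$ times in one quotient and $m_v-1$ times in the other, and one of these numbers is zero.

Second, for an arrow $\alpha\colon x\to y$, let $\alpha^*$ be the arrow starting at $y$ whose colour differs from that of $\alpha$. The permutation $\alpha\mapsto\alpha^*$ is Green's walk [Gr]. Left multiplication by $\alpha$ gives an exact sequence
$$0\longrightarrow H_{\alpha^*}\longrightarrow P_y\xrightarrow{\ \alpha\cdot\ }P_x,\tag{3.2}$$
in which the last map has image $H_\alpha$.

Following [CM], call a set $W$ of arrows *special* if it contains no pair $\alpha,\alpha^*$. For each $\alpha\colon x\to y$ in $W$, attach a new leaf edge $h_\alpha$ to $T$ at the colour of $\alpha$, between $x$ and $y$. Give the new vertices multiplicity $1$. Let $C$ be the algebra of this larger Brauer tree, and define
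$$\Gamma_T^W=C/I,\qquad I=\bigoplus_{\alpha\in W}\operatorname{soc}(e_{h_\alpha}C).$$

In the quiver of $C$, each $\alpha\in W$ is replaced by a path
$$x\xrightarrow{\ \alpha'\ }h_\alpha\xrightarrow{\ \alpha''\ }y$$
of the same colour, and there is a loop $(\alpha')^*$ at $h_\alpha$. These loops span the two-sided ideal $I$.

**Lemma 2.** *Let $B=\Lambda_T$ and let $W$ be special. Then*
$$\Gamma_T^W\cong\operatorname{End}_B\Big(B\oplus\bigoplus_{\alpha\in W}H_\alpha\Big).$$

*Proof.* Write $\Gamma=\Gamma_T^W$, and let $e\in C$ be the sum of the idempotents of the old edges. The substitution $\alpha\mapsto\alpha'\alpha''$ for $\alpha\in W$ respects the relations and matches the bases in (B2). It therefore identifies $B$ with $eCe$, and $H_\alpha$ with $\alpha'Ce$.

By (3.2) for the arrow $\alpha'$ of $C$, we have $e_{h_\alpha}\Gamma\cong\alpha'C$. Hence
$$\Gamma_C\cong eC\oplus\bigoplus_{\alpha\in W}\alpha'C,\qquad (\Gamma e)_B\cong B\oplus\bigoplus_{\alpha\in W}H_\alpha .$$

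Given $\alpha\colon x\to y$ in $W$, let $\gamma\colon z\to x$ be the arrow of $B$ with $\gamma^*=\alpha$. Since $W$ is special, $\gamma\notin W$. So $\gamma$ is still an arrow of $C$, where $\gamma^*=\alpha'$. Now (3.2) gives an exact sequence $0\to\alpha'C\to e_xC\to e_zC$. Taking direct sums, we obtain an exact sequence
$$0\to\Gamma\to Z^0\to Z^1\qquad\text{with } Z^0,Z^1\in\operatorname{add}eC .$$

We finish with the standard double centraliser argument (cf. [Au, KSX]). Consider the restriction map
$$\operatorname{Hom}_C(\Gamma,Z)\longrightarrow\operatorname{Hom}_B(\Gamma e,Ze),$$
which is natural in the $C$-module $Z$. For $Z=D(Ce)$, adjunction identifies it with the identity of $D(\Gamma e)$. Since $C$ is symmetric, $D(Ce)\cong eC$, so the map is bijective for $Z^0$ and $Z^1$. Both sides are left exact in $Z$, so it is bijective for $Z=\Gamma$. Thus $\Gamma=\operatorname{End}_C(\Gamma)\cong\operatorname{End}_B(\Gamma e)$ as algebras. ∎

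## 4. Proof of the Theorem

All four conditions are Morita invariant. For the gendo-symmetric property, note that an algebra Morita equivalent to $\operatorname{End}_B(X)$ is isomorphic to $\operatorname{End}_B(X')$ for some $X'$ with $\operatorname{add}X'=\operatorname{add}X$. This observation also shows that (4) implies the last sentence of the Theorem.

**(1) ⇒ (2).** The algebra $\Gamma_T^W$ is gendo-symmetric by Lemma 2. It is representation-finite because it is a quotient of $C$. On either side, its indecomposable projective modules are those of $C$ at the old edges, and are uniserial at the new edges. So it is biserial and QF-2.

**(2) ⇒ (3).** This is trivial.

**(3) ⇒ (4).** We may assume that $A=\operatorname{End}_B(B\oplus M)$, where $B$ is basic and symmetric and $M$ has no non-zero projective summand. The algebra $B$ is connected and non-semisimple because $A$ is. It is representation-finite because every $B$-module $Y$ equals $(FY)e$. It is biserial by Proposition 1. By (B1) we may take $B=\Lambda_T$.

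The indecomposable summands of $M$ are pairwise stably orthogonal by Proposition 1(iii). Let $N$ be one of them, embedded in $P=P_x$ as in that proposition, and let $\alpha,\beta$ be the arrows starting at $x$. Write bars for images in $P/\operatorname{soc}P$. Proposition 1(ii) and (B2) give
$$\overline N\oplus\overline L=\overline{H_\alpha}\oplus\overline{H_\beta},$$
and all four modules are uniserial.

By (3.1), every submodule of this sum is the direct sum of its intersections with $\overline{H_\alpha}$ and $\overline{H_\beta}$. So if $\overline N\neq0$, it lies in one of these two modules. Being a direct summand, it equals that module. If $\overline N=0$, the whole sum is uniserial, so one of the two modules is zero.

In either case we may assume that $\overline N=\overline{H_\alpha}$. Both $N$ and $H_\alpha$ contain $\operatorname{soc}P$, so $N=H_\alpha$ is a hook.

**(4) ⇒ (1).** By (B3), after deleting repeated summands, we may assume that $B=\Lambda_T$ and $M=\bigoplus_{\alpha\in W}H_\alpha$ with pairwise non-isomorphic summands. By Lemma 2, it suffices to show that $W$ is special.

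Suppose that $\alpha\colon x\to y$ and $\alpha^*$ both lie in $W$. They are distinct arrows, so $H_\alpha\not\cong H_{\alpha^*}$. The top of $H_\alpha$ and the socle of $H_{\alpha^*}$ are both the simple module at $y$. So there is a non-zero map $\theta\colon H_\alpha\to H_{\alpha^*}$.

By hypothesis, $\theta$ factors through a projective module. Projective modules are injective, so $\theta$ extends to a map $\tilde\theta\colon P_x\to H_{\alpha^*}$. But then
$$\theta(\alpha)=\tilde\theta(e_x)\,\alpha\in H_{\alpha^*}\,\alpha=0,$$
because $H_{\alpha^*}$ is spanned by non-trivial paths whose colour differs from that of $\alpha$. Hence $\theta=0$, a contradiction. ∎

## 5. Two remarks on the definitions

**Hooks.** Here is the usual reason for (B3). Let $T$ have $n$ edges and largest multiplicity $m$. The stable Auslander–Reiten quiver of $\Lambda_T$ is $\mathbb ZA_{nm}/\langle\tau^n\rangle$ [GR]. If $nm=1$, there is only one indecomposable non-projective module and (B3) is clear.

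Otherwise the boundary has $2n$ vertices. The $2n$ modules $H_\alpha$ are pairwise non-isomorphic, by comparison of socles and (3.1). Green's walk goes once around the whole plane tree, so by (3.2) they form a single $\Omega$-orbit. Since $\Omega$ induces an automorphism of the stable quiver, it suffices to find one of them on the boundary.

Take the edge $x$ at a vertex of valency one and multiplicity one. Then $P_x$ is uniserial and $\operatorname{rad}P_x$ is one of the $H_\alpha$. The almost split sequence starting at $\operatorname{rad}P_x$ has middle term $P_x\oplus\operatorname{rad}P_x/\operatorname{soc}P_x$ [ARS, V.5]. This has just one indecomposable non-projective summand, so $\operatorname{rad}P_x$ lies on the boundary.

**One-sided biseriality.** The Theorem is unchanged if biseriality is required only of right modules. To see this, work in the setting of Section 2 and assume the condition for right $A$-modules. We deduce it for left modules.

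Let $Q$ be an indecomposable projective $B$-module, and let $\nu$ be the Nakayama functor. Then $\operatorname{Hom}_B(Q,X)\cong DF(\nu Q)$ is indecomposable projective and injective. For a non-simple module with simple top and socle, the biserial condition says that radical modulo socle is a direct sum of two uniserial modules. This condition is self-dual, so it passes from $F(\nu Q)$ to $\operatorname{Hom}_B(Q,X)$.

Now let $N$ be an indecomposable non-projective summand of $X$. The proof of Proposition 1(i) uses only right modules, so $N$ is uniserial and its projective cover $Q$ is indecomposable. Thus $\operatorname{Hom}_B(N,X)$ embeds in $\operatorname{rad}\operatorname{Hom}_B(Q,X)$, and in particular has simple socle. Lift this embedding to the direct sum of the two uniserial modules that make up that radical. One component is non-zero on the socle and hence injective. So $\operatorname{Hom}_B(N,X)$ is uniserial, and $A$ is biserial on both sides.
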